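\documentclass{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Sym{\mathcal{S}}
\newcommand\bal{\mathrm{bal}}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\ve{\mathbf{e}}
\newcommand\vx{\mathbf{x}}
\newcommand\vy{\mathbf{y}}
\newcommand\fa{\mathfrak{a}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Balancing hypergraphs and tensors]{Balancing permuted copies of hypergraphs\\ and integer tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer tensor $A$ of order $t$ on $n$ points, let $M_A$ be the $\Z$-module spanned by its permuted copies. When $t=2$, del Valle and Dukes found the invariant members of $M_A$ using a lattice in seven dimensions. We show, for every $t$ and with no hypothesis on $A$, that an explicit lattice in $(3t)^t$ dimensions determines all of $M_A$. We find the exact number of coordinates that a linear test for the balancing index requires, and reduce the Smith form to lattices of dimension independent of $n$. For matrices and for all $t$-uniform hypergraphs this reduction is explicit. In particular, it removes the primitivity hypotheses from work of Wilson and Wong.
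\end{abstract}

\maketitle

\section{Introduction}

Let $N_t=\Z^{[n]^t}$, $t\ge1$, be the set of integer tensors of order $t$ on $[n]=\{1,\dots,n\}$. The symmetric group $\Sym_n$ acts on all indices at once. For $A\in N_t$, write $M_A$ for the $\Z$-span of the copies $\sigma A$, and $\overline A$ for their average. The \emph{balancing index} $\bal(A)$ is the least positive coefficient sum of an integer combination of copies that is $\Sym_n$-invariant. If $A$ encodes a $t$-uniform hypergraph, this number tells us which multiples of the complete hypergraph have a signed decomposition into copies of $A$.

Del Valle and Dukes \cite{dVD} computed $\bal(A)$ for $t=2$ from a `local lattice', which has three coordinates for multigraphs and seven for general matrices. They proposed two further problems: to describe the whole module, for instance by its Smith form, and to treat hypergraphs and tensors. We address both.

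For $n\ge3t$, define the \emph{compression} of $A$ as
$$\Pi(A)=\sum_{[2t]\subset S\subseteq[n],\ |S|=3t}A[S]\ \in\ \Z^{[3t]^t},$$
where $A[S]$ is the principal subtensor on $S$, relabelled in increasing order. (A tensor with $n<3t$ needs no compression.)

\begin{thm}\label{thm:tensors}
Let $n\ge3t$ and $A\in N_t$.
\begin{enumerate}
\item[(a)] $\bal(A)$ is the least positive integer $C$ with $C(1,\Pi\overline A)\in\langle(1,\Pi\sigma A):\sigma\in\Sym_n\rangle$.
\item[(b)] Let $M$ be any $\Z\Sym_n$-submodule of $N_t$, such as $M_A$. A tensor $B\in N_t$ lies in $M$ if and only if $\Pi\sigma B\in\Pi(M)$ for all $\sigma\in\Sym_n$.
\end{enumerate}
In both parts, and in generating $\Pi(M_A)$, it suffices to use permutations moving at most $3t$ points.
\end{thm}

One can ask how few coordinates would do in (a). Let $N$ be any $\Z\Sym_n$-module that is free of finite rank over $\Z$. Call a linear map $\Psi:N\to\Z^{d-1}$ a \emph{balancing test of dimension $d$} if (a) holds for all $A\in N$ with $\Psi$ in place of $\Pi$. Let $V_\lam$ be the rational irreducible representation indexed by a partition $\lam$ of $n$. Let $\delta_\lam$ be the maximum, over all primes $p$, of the number of trivial composition factors in the reduction of $V_\lam$ modulo $p$.

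\begin{thm}\label{thm:least}
If $N\otimes\Q\cong\bigoplus_\lam V_\lam^{a_\lam}$, then the least dimension of a balancing test on $N$ is exactly $1+\sum_{\lam\ne(n)}a_\lam\delta_\lam$.
\end{thm}

For $t$-uniform hypergraphs we write down a test of dimension $t+1$, which is best possible for infinitely many $n$. We also express the Smith group $\Z^{\binom nt}/M_H$ of every such hypergraph $H$ through explicit lattices in dimensions $1,\dots,t+1$ (Theorem~\ref{thm:hyper}). For general matrices with $n\ge5$, lattices in dimensions $2$, $5$ and $8$ suffice (Theorem~\ref{thm:matrices}). A less explicit formula of the same kind holds for all tensors (Theorem~\ref{thm:smith}).

Earlier results for hypergraphs carry extra hypotheses. Wilson \cite{W99} found the Smith group when $H$ has $t$ isolated vertices. Wilson and Wong \cite{WW} found it under primitivity assumptions, and for simple graphs. Ducey et al.\ \cite{Ducey} reduced subset intersection matrices to blocks of bounded size. This corresponds to $H$ being invariant under the stabilizer of a subset, and the multiplicities $m_j$ below already appear in their work. Hofman and R\'o\.zycki \cite{HR} gave a local membership criterion on an infinite vertex set, where isolated vertices are always available. For tensors, the bound $\bal(A)\mid n!/(n-t)!$ follows from the divisibility constant computed by Kuperberg, Lovett and Peled \cite{KLP}, and Dukes and Penner \cite{DP} compare balancing over the symmetric and alternating groups. The use of a linear order on $[n]$ to describe solutions of symmetric linear systems goes back to Ajtai \cite{Ajtai}, who worked modulo a fixed prime.

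Section~\ref{sec:prelim} collects notation and algebraic background. Section~\ref{sec:hyper} treats hypergraphs. Section~\ref{sec:tensors}, whose main proofs do not depend on it, treats general tensors and then returns to matrices. Section~\ref{sec:end} summarizes the results and what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and balancing tests}

For $\alpha=\sum c_\sigma\sigma\in\Z\Sym_n$, put $\eps(\alpha)=\sum c_\sigma$ and $\alpha^*=\sum c_\sigma\sigma^{-1}$. On a permutation module, $\alpha^*$ acts as the transpose of $\alpha$. Linear maps are extended to $\Q$, or to the $p$-adic integers $\Z_p$, without change of name. Note that $\alpha A$ is invariant exactly when $\alpha(A-\overline A)=0$.

\begin{lemma}\label{lem:test}
Given $\Psi:N\to\Z^{d-1}$, put $K=\{v\in N\otimes\Q:\Psi v=0,\ \overline v=0\}$. If some $\alpha\in\Z\Sym_n$ with $\eps(\alpha)=1$ kills $K$, then $\Psi$ is a balancing test. Conversely, if $\Psi$ is a balancing test, then each $v\in K$ is killed by some element with coefficient sum $1$.
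\end{lemma}

\begin{proof}
The lattice condition on $C$ says that $\gamma(A-\overline A)\in K$ for some $\gamma$ with $\eps(\gamma)=C$. This holds if $\gamma A$ is invariant. If it holds, then $\alpha\gamma A$ is invariant and $\eps(\alpha\gamma)=C$. For the converse, apply the test to an integral multiple of $v$.
\end{proof}

The next lemma accounts for the last sentence of Theorem~\ref{thm:tensors}.

\begin{lemma}
Every permutation acts on $N_t$ as an integer combination, with coefficient sum $1$, of permutations moving at most $3t$ points.
\end{lemma}

\begin{proof}
If $\sigma$ moves more than $3t$ points, there are $t+1$ disjoint transpositions of the form $\tau_i=(x_i\ \sigma(x_i))$. Any $t$-tuple is fixed by one of them, so $\prod_i(1-\tau_i)\,\sigma$ acts as zero. Each term of this product other than $\sigma$ moves fewer points than $\sigma$. Now use induction.
\end{proof}

\subsection{Idempotents}

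We use the following standard facts \cite{James,Serre}.
\begin{enumerate}
\item[(R1)] $\Q\Sym_n=\prod_\lam\mathrm{End}(V_\lam)$. For $p>n$, the ring $\Z_p\Sym_n$ is a corresponding product of full matrix rings over $\Z_p$.
\item[(R2)] Each simple $\F_p\Sym_n$-module $E$ has a projective cover $\Z_p\Sym_n\eta_E$, with $\eta_E$ idempotent. Any idempotent $\eta\in\Z_p\Sym_n$ is an orthogonal sum of $\dim\eta E$ conjugates of each $\eta_E$. Its rank on $V_\lam$ is $\sum_E[V_\lam:E]\dim\eta E$, where $[V_\lam:E]$ is the decomposition number. Idempotents lift from quotient rings of $\Z_p\Sym_n$.
\item[(R3)] The constituents of $N_t\otimes\Q$ are the $V_\lam$ with $\lam_1\ge n-t$. The $p$-regular partitions among these index the composition factors of $N_t/pN_t$, and the resulting square decomposition matrix is unitriangular.
\end{enumerate}
We need to realize idempotents at different primes over the same rational subspaces.

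\begin{lemma}\label{lem:approx}
Let $0\le r_\lam\le\dim V_\lam$ be integers. For each prime $p\le n$, let $\eta_p\in\Z_p\Sym_n$ be an idempotent of rank at most $r_\lam$ on each $V_\lam$. Then there are subspaces $K_\lam\subseteq V_\lam$ of codimension $r_\lam$ such that, for every $p\le n$, some conjugate of $\eta_p$ in $\Z_p\Sym_n$ kills all the $K_\lam$.
\end{lemma}

\begin{proof}
For each $p$ and $\lam$, choose a basis of $V_\lam\otimes\Q_p$ whose first $\dim V_\lam-r_\lam$ vectors are killed by $\eta_p$. Since $\Q$ is dense in $\prod_{p\le n}\Q_p$, one rational basis of $V_\lam$ approximates these for all $p\le n$. Let $K_\lam$ be the span of its first $\dim V_\lam-r_\lam$ vectors. By (R1), some $u_p\in\Q_p\Sym_n$ carries the $p$-adic bases to the rational ones. For a close enough approximation, $u_p\in1+p\Z_p\Sym_n$ is a unit, and we take $u_p\eta_pu_p^{-1}$.
\end{proof}

\section{The hypergraph case}\label{sec:hyper}

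Let $L_k$ be the module of $k$-uniform hypergraphs on $[n]$ with integer edge weights. We identify these with squarefree forms of degree $k$ in $x_1,\dots,x_n$, and take the monomials to be orthonormal. Replacing edges by their complements if necessary, we assume $n\ge2t$.

\subsection{Pods and potentials}

Put $D=\sum_i\partial/\partial x_i$ and $U=D^\top$, so that $DU-UD=n-2k$ on $L_k$. The divided powers $D^{(r)}=D^r/r!$ and $U^{(r)}=U^r/r!$ are inclusion matrices. In particular, for $H\in L_t$, the form $D^{(t-k)}H$ lists the degrees of all $k$-sets. We quote two results of Graver--Jurkat \cite{GJ} and Wilson \cite{W73}.
\begin{enumerate}
\item[(W1)] Let $n\ge2k-1$. If $y\in L_k\otimes\Q$ and $D^{(r)}y$ is integral for all $r\ge1$, then $Dy=Dy'$ for some $y'\in L_k$.
\item[(W2)] Let $n\ge2k$. The kernel of $D$ on $L_k$ is spanned over $\Z$ by the copies of the \emph{pod} $w_k=(x_1-x_2)\cdots(x_{2k-1}-x_{2k})$.
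\end{enumerate}

In $2k-1$ variables, $D$ is a rational bijection from degree $k$ to degree $k-1$. So we may define forms $\theta_k(x_1,\dots,x_{2k-1})$ by $\theta_0=1$ and $D\theta_k=k\theta_{k-1}$. Since $D^{(r)}\theta_k=\binom kr\theta_{k-r}$, they are integral by (W1) and induction. For example,
\begin{gather*}
\theta_1=x_1,\qquad\theta_2=x_1x_2+x_1x_3-x_2x_3,\\
\theta_3=\sum_{a<b<c\le5}x_ax_bx_c-3(x_1x_4x_5+x_2x_3x_4+x_2x_3x_5).
\end{gather*}
Pairing a multigraph with $\theta_2$ gives twice a vertex potential in the sense of \cite{dVD}.

\subsection{The local lattices}

For $0\le j\le t$, a \emph{$j$-string} is a list $(\mu_j,\dots,\mu_t)$ with $\mu_k\in L_k$, $D\mu_j=0$, and $D\mu_k=(k-j)\mu_{k-1}$ for $k>j$. The \emph{local lattices} of $H\in L_t$ are
$$\Lambda_j(H)=\Big\{\big(\langle\mu_k,D^{(t-k)}H\rangle\big)_{k=j}^t:\mu\text{ is a $j$-string}\Big\}\subseteq\Z^{t-j+1}.$$
They have explicit generators. For each $i$ with $j\le i\le t$, setting $\mu_k=0$ for $k<i$ and
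\begin{equation}\label{eq:strings}
\mu_k=\binom{k-j}{i-j}\,w_i\,\theta_{k-i}(x_{2i+1},\dots,x_{2k-1})\qquad(i\le k\le t)
\end{equation}
defines a $j$-string in at most $2t$ variables. The first nonzero term of any string lies in $\ker D$. So, by (W2), the copies of the strings \eqref{eq:strings} span all $j$-strings. Finally, put
$$m_j=\binom nj-2\binom n{j-1}+\binom n{j-2}.$$

\begin{thm}\label{thm:hyper}
Let $n\ge2t$ and $H,B\in L_t$.
\begin{enumerate}
\item[(a)] The map $\Theta(H)=(\langle\theta_k,D^{(t-k)}H\rangle)_{k=1}^t$ is a balancing test on $L_t$, of dimension $t+1$.
\item[(b)] $B\in M_H$ if and only if $\Lambda_j(B)\subseteq\Lambda_j(H)$ for $j=0,\dots,t$.
\item[(c)] As abelian groups,
$$L_t/M_H\cong\bigoplus_{j=0}^t\big(\Z^{t-j+1}/\Lambda_j(H)\big)^{m_j},$$
where a term with $m_j<0$ is read as $|m_j|$ direct summands on the left.
\end{enumerate}
\end{thm}

Finitely generated abelian groups can be cancelled, so (c) always determines $L_t/M_H$. No negative $m_j$ occurs when $n\ge3t-1$. If $H$ has total weight $e$, the vector $\Theta(\overline H)$ has entries $e\binom tk/\binom nk$.

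\subsection{Ladders}

The proof splits $L=(L_0,\dots,L_t)$ into small pieces that respect $U$ and $D$. The next two lemmas adapt the standard argument that tilting modules are determined by their characters, due to Ringel \cite{Ringel} and Donkin \cite{Donkin}.

\begin{defn}
A \emph{ladder} over $\Z$ or $\Z_p$ is a list $X=(X_0,\dots,X_t)$ of free modules of finite rank, with maps $U:X_{k-1}\to X_k$ and $D:X_k\to X_{k-1}$ (where $X_{-1}=0$), such that:
\begin{enumerate}
\item[(i)] $DU-UD=n-2k$ on $X_k$ for $k<t$, and all $U^{(r)}$, $D^{(r)}$ are integral;
\item[(ii)] if $y\in X_k\otimes\Q$ and $D^{(r)}y$ is integral for all $r\ge1$, then $Dy\in DX_k$;
\item[(iii)] $\sum_{r\ge1}U^{(r)}X_{k-r}$ is a direct summand of $X_k$.
\end{enumerate}
A \emph{morphism} is a list of linear maps commuting with $U$ and $D$.
\end{defn}

Conditions (ii) and (iii) say that the block matrices formed from the $D^{(r)}$ and from the $U^{(r)}$, respectively, have all nonzero invariant factors equal to $1$. For $L$ these matrices are transposes, so $L$ is a ladder by (W1). Direct sums, direct summands and $p$-adic completions of ladders are ladders.

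\begin{lemma}\label{lem:extend}
Let $X,Y$ be ladders. Any maps $f:X_i\to Y_i$, $i<k$, that commute with $U$ and $D$ extend to a morphism.
\end{lemma}

\begin{proof}
It is enough to add level $k$. By (i) and induction, $DU$ has positive integer eigenvalues on $X_i$ for $i<t$. Indeed $n-2i>0$, and $UD$ on $X_i$ has the same nonzero eigenvalues as $DU$ on $X_{i-1}$. Hence each element of $X_k\otimes\Q$ is $Ux+z$ for unique $x,z$ with $Dz=0$. Put $f'(Ux+z)=Ufx$. Then $f'U=Uf$, and $Df'=fD$ by (i).

It follows that $f'$ is integral on the summand in (iii), and we let $f=f'$ there. For each vector $c$ in a basis of a complement, $D^{(r)}f'c=fD^{(r)}c$ is integral for $r\ge1$. By (ii) we can choose $fc\in Y_k$ with $Dfc=Df'c$.
\end{proof}

\begin{lemma}\label{lem:ranks}
Two ladders over $\Z_p$ with the same rank at every level are isomorphic.
\end{lemma}

\begin{proof}
Choose mutually inverse isomorphisms at the lowest nonzero level, and extend them to morphisms $f:X\to Y$ and $g:Y\to X$. Fitting's lemma gives $X=X'\oplus X''$, with $gf$ invertible on $X'$ and nilpotent modulo $p$ on $X''$. Likewise $fg$ gives $Y=Y'\oplus Y''$. Then $f$ maps $X'\ne0$ isomorphically onto $Y'$, and $X''\cong Y''$ by induction on the total rank.
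\end{proof}

Our small pieces are modelled on tensor products of a Weyl module and a dual Weyl module for $SL_2$; compare \cite{Martin}. Let $T^j_k$ have basis $v_{a,b}$, where $a,b\ge0$ and $a+b=k-j$. With terms having a negative index omitted, set
$$Uv_{a,b}=(a+1)v_{a+1,b},\qquad Dv_{a,b}=b\,v_{a,b-1}+(n-2j-2b-a+1)v_{a-1,b}.$$

\begin{lemma}\label{lem:T}
$T^j$ is a ladder. The morphisms $T^j\to L$ are exactly the maps $v_{a,b}\mapsto U^{(a)}\mu_{j+b}$, where $\mu$ is a $j$-string.
\end{lemma}

\begin{proof}
The commutation relation is a direct calculation. We have $U^{(r)}v_{a,b}=\binom{a+r}rv_{a+r,b}$, which gives (iii), and induction on $r$ gives
$$D^{(r)}v_{a,b}=\sum_s\binom{n-2j-2b-a+r}s\binom b{r-s}v_{a-s,\,b-r+s}.$$
So (i) holds. For $0\le r\le k-j$, let $\psi_r(y)$ be the coefficient of $v_{k-j-r,0}$ in $D^{(r)}y$. Since $\psi_r(v_{a,b})$ is $0$ for $b>r$ and $1$ for $b=r$, the $\psi_r$ form a basis of the dual of $T^j_k$. Also $\psi_r(Dy)=(r+1)\psi_{r+1}(y)$. Thus, for $y$ as in (ii), resetting the coordinate $\psi_0(y)$ to zero makes $y$ integral without changing $Dy$.

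A morphism must send the $v_{0,b}$ to a string, and it is determined by that string because $v_{a,b}=U^{(a)}v_{0,b}$. Every string gives a morphism, since $DU^{(a)}=U^{(a)}D+(n-2k-a+1)U^{(a-1)}$ on $L_k$.
\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem:end}
Every morphism $L\to L$ is the action of an element of $\Z\Sym_n$.
\end{lemma}

\begin{proof}
Suppose a morphism vanishes below level $k$. Its matrix on $L_k$ then has all rows and columns in $\ker D$, which is a direct summand. By (W2), the matrix is an integer combination of matrices $(\sigma w_k)(\tau w_k)^\top$. The element $\sigma\prod_{i\le k}(1-(2i-1\ \,2i))\,\tau^{-1}$ acts as such a matrix on $L_k$, and as zero on lower levels. Subtract the appropriate combination and pass to level $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
(a) Let $f:T^0\to L$ come from the string $(\theta_k)$, and extend $1\mapsto v_{0,0}$ to a morphism $g:L\to T^0$. By Lemma~\ref{lem:end}, $fg$ is the action of some $\alpha$, and level $0$ shows that $\eps(\alpha)=1$. If $\Theta v=0$ and $\overline v=0$, then $v$ is orthogonal to $U^{(t-k)}\theta_k$ for $0\le k\le t$, and hence to $\alpha L_t$. So $\alpha^*v=0$, and Lemma~\ref{lem:test} applies.

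(b), (c) For a ladder $X$, let $\Lambda(X,H)$ be the subgroup of the dual $X_t^*$ consisting of the functionals $x\mapsto\langle fx,H\rangle$, where $f$ runs over morphisms $X\to L$. This construction respects isomorphisms and direct sums and, by flatness, extension of scalars to $\Z_p$. Lemmas~\ref{lem:T} and~\ref{lem:end} give
$$\Lambda(T^j,H)=\Lambda_j(H),\qquad\Lambda(L,H)=M_H.$$
Since $\sum_{j\le k}m_j(k-j+1)=\binom nk$, Lemma~\ref{lem:ranks} shows that, over every $\Z_p$,
\begin{equation}\label{eq:split}
L\oplus\bigoplus_{m_j<0}(T^j)^{-m_j}\cong\bigoplus_{m_j>0}(T^j)^{m_j}.
\end{equation}
If $\Lambda(X,B)\subseteq\Lambda(X,H)$ for each $X=T^j$, the same therefore holds for $X=L$ over every $\Z_p$, and so over $\Z$. This is the nontrivial direction of (b). Applying $X\mapsto X_t^*/\Lambda(X,H)$ to \eqref{eq:split} gives (c) after tensoring with each $\Z_p$. For finitely generated abelian groups, that is enough.
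\end{proof}

\subsection{A noteworthy case: multigraphs}

Let $t=2$, and let $H$ have total weight $e$ and degrees $d_a$. Then $\Lambda_2(H)$ is generated by the index of primitivity of \cite{WW}. The strings \eqref{eq:strings} with $i>j$ are differences of copies of the one with $i=j$. So, with $a,b,c$ running over distinct vertices,
$$\Lambda_1(H)=\langle(d_a-d_b,\,H_{ac}-H_{bc})\rangle,\qquad\Lambda_0(H)=\langle(e,\,d_a,\,H_{ab}+H_{ac}-H_{bc})\rangle.$$
If $H$ is primitive, the last coordinates drop out. The Smith group becomes $(\Z/q\Z)^{n-2}\oplus\Z^2/\langle(e,d_a)\rangle$, where $q=\gcd(d_a-d_b)$; this case is in \cite{WW}. At the other extreme, the star $K_{1,n-1}$ has $\Lambda_2=0$, $\Lambda_1=\langle(n-2,1)\rangle$ and $\Lambda_0=\langle(n-1,n-1,2),(n-1,1,0)\rangle$. Here the torsion subgroup is $\Z/2\Z$.

\section{General tensors}\label{sec:tensors}

\subsection{Marginals}

For a set $P$ of at most $t$ \emph{positions}, let $F_P$ be the module of integer functions on tuples of distinct points indexed by $P$. Write $F_k=F_{[k]}$, so that $F_0=\Z$. Sorting the tuples in $[n]^t$ by their pattern of equal entries splits $N_t$ into copies of $F_1,\dots,F_t$. For $S\subseteq P$, the \emph{marginal} $\partial_S:F_P\to F_S$ sums over the positions outside $S$. We write $\partial$ for the marginal $F_k\to F_{k-1}$. A function is \emph{null} if all its proper marginals vanish.

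In place of Lemma~\ref{lem:end}, we use integral Schur--Weyl duality for the partition algebra, in the explicit form given by \cite[Proposition 3.2]{BDM}. Here $J$ is the all-ones matrix.

\begin{thm}[Bowman, Doty and Martin \cite{BDM}]\label{thm:BDM}
An endomorphism of $N_k$ is the action of an element of $\Z\Sym_n$ if and only if it preserves equality patterns, commutes with permutations of the positions, and commutes with $I\otimes\dots\otimes I\otimes J$.
\end{thm}

Until the end of Section~\ref{sec:suff}, assume $n\ge3t$.

\begin{cor}\label{cor:BDM}
Let $1\le k\le t$. If endomorphisms $X_j$ of $F_j$, $0\le j\le k$, commute with permutations of the positions, with $\partial$ and with $\partial^\top$, then one element of $\Z\Sym_n$ induces them all.
\end{cor}

\begin{proof}
For tuples $\vx,\vy$ with the same equality pattern, let $X(\vx,\vy)$ be the entry of the appropriate $X_j$ obtained by deleting repeats. For different patterns put $X(\vx,\vy)=0$. For $\vx,\vy\in[n]^{k-1}$, the hypotheses imply that every row and column of the block $(X(\vx a,\vy b))_{a,b\in[n]}$ sums to $X(\vx,\vy)$. So each block commutes with $J$, and Theorem~\ref{thm:BDM} gives an element inducing $X_1,\dots,X_k$. It also induces $X_0$, since $\partial F_1=F_0$.
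\end{proof}

\subsection{Piecewise polynomials}

Call the points of $[m]$ \emph{marked}, where $m=2t$ unless stated otherwise. A \emph{cell} is a set of tuples obtained by specifying which positions hold marked points, which points these are, and the relative order of the remaining $g$ entries. For $w\ge|P|$, let $Q^w_P\subseteq F_P$ consist of the functions that agree on each cell with a rational polynomial of degree at most $w-g$ in the unmarked entries.

Clearly $F_P/Q^w_P$ is torsion-free. We also have
\begin{equation}\label{eq:closed}
\partial_SQ^w_P\subseteq Q^w_S\qquad\text{and}\qquad\partial^\top Q^{k-1}_{k-1}\subseteq Q^k_k.
\end{equation}
For the first inclusion, summing an unmarked entry over the interval between its neighbours lowers $g$ by one and raises the degree by at most one. For the second, adding a dummy position raises $g$ by at most one.

\begin{lemma}\label{lem:moments}
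If $\Pi A=0$, then each component of $A$ in a copy of $F_k$ is orthogonal to $Q^t_k$.
\end{lemma}

\begin{proof}
Fix an equality pattern and a cell, with unmarked entries $x_1<\dots<x_g$. Put $x_0=2t$, $x_{g+1}=n+1$ and $y_i=x_{i+1}-x_i-1$. For nonnegative $b=(b_0,\dots,b_g)$ with sum $|b|$, put $h_b=\prod_i\binom{y_i}{b_i}$. Counting the ways to choose $b_i$ further points in the $i$th gap shows that, when $|b|=t-g$, the sum of $h_bA$ over the cell is an entry of $\Pi A$. So this sum vanishes. Now
$$\sum_{i=0}^g(b_i+1)h_{b+\ve_i}=(n-2t-g-|b|)\,h_b,$$
and the factor on the right is positive when $|b|<t-g$. Hence the sum vanishes for all $|b|\le t-g$. These $h_b$ span the polynomials of degree at most $t-g$.
\end{proof}

Say that a function \emph{uses} a point if the point occurs in a tuple of its support.

\begin{lemma}\label{lem:short}
For any $m\le n$, a null function $z\in Q^w_P$ is a sum of null functions in $Q^w_P$ that each use at most $2|P|$ marked points, all of them used by $z$.
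\end{lemma}

\begin{proof}
Induct on $|P|$, and then on the number of marked points used. We may assume this number exceeds $2|P|$. Let $y$ be one of these points. For each $a\in P$, fixing the entry in position $a$ to be $y$ gives a null function $z_a\in Q^w_{P\setminus a}$ that does not use $y$. By induction, $z_a$ is a sum of null functions $v\in Q^w_{P\setminus a}$, each using at most $2|P|-2$ marked points, all used by $z_a$.

For each $v$, choose a marked point $y'\ne y$ used by $z$ but not by $v$. Form $v\otimes(\ve_y-\ve_{y'})$, with the second factor in position $a$. This is a summand of the required kind. Subtracting all of them from $z$ eliminates $y$ and introduces no new marked point.
\end{proof}

When every point is marked, the next lemma is a homological form of the known connectivity of chessboard complexes \cite{BLVZ}.

\begin{lemma}\label{lem:fill}
Let $|P|\le w\le t$. Suppose $f_S\in Q^w_S$ is given for each $S\subsetneq P$, with $\partial_{S'}f_S=f_{S'}$ whenever $S'\subseteq S$. Then some $f\in Q^w_P$ has the $f_S$ as its proper marginals.
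\end{lemma}

\begin{proof}
Take $S$ of least size with $f_S\ne0$. Then $f_S$ is null, and we decompose it by Lemma~\ref{lem:short}. Extend each summand to $P$ by placing in the positions $P\setminus S$ distinct marked points that it does not use. There is room because $2|S|+|P\setminus S|\le2t$. The sum of these extensions lies in $Q^w_P$. Its marginal on $S$ is $f_S$, and its marginal on any set not containing $S$ is zero. Subtracting its marginals from the family clears $f_S$ and changes no other member of size at most $|S|$. Repeat until the family vanishes.
\end{proof}

\begin{lemma}\label{lem:retract}
For each $k\le t$ there are projections $\rho$ of $F_P$ onto $Q^k_P$, for $|P|\le k$, that commute with marginals and with relabellings of the positions.
\end{lemma}

\begin{proof}
Start with the identity on $F_0$, and suppose $\rho$ is defined for $|P|<j$. Let $F^<\subseteq F_j$ consist of the functions supported on increasing tuples, and put $Q^<=F^<\cap Q^k_j$. Then $F_j$ is the direct sum of the $j!$ images of $F^<$ under permutations of the positions. Likewise $Q^k_j$ is the direct sum of the images of $Q^<$, because all tuples in a cell have the same order type.

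Let $\rho$ be the identity on $Q^<$. For each $c$ in a basis of a complement of $Q^<$ in $F^<$, Lemma~\ref{lem:fill} provides $\rho c\in Q^k_j$ with proper marginals $\rho\,\partial_Sc$. By this choice and \eqref{eq:closed}, $\rho$ commutes with marginals on $F^<$. Extend it equivariantly to the other summands of $F_j$, and by relabelling to all $P$ of size $j$.
\end{proof}

\subsection{Sufficiency}\label{sec:suff}

Call $\alpha\in\Z\Sym_n$ \emph{$k$-tame} if $\alpha F_j\subseteq Q^j_j$ for all $j\le k$. Tame elements play the part of the elements $\alpha_r$ in \cite{dVD}. Let $\fa_k$ be the ideal of elements that kill $F_0,\dots,F_k$.

\begin{lemma}\label{lem:tame}
For $0\le j\le t$, every $j$-tame element is congruent modulo $\fa_j$ to a $t$-tame element.
\end{lemma}

\begin{proof}
It suffices to turn a $(k-1)$-tame $\alpha$ into a $k$-tame element with the same action below level $k$. Take $\rho$ from Lemma~\ref{lem:retract}. Let $X_i$ be the action of $\alpha$ for $i<k$, and put $X_k=\rho\alpha$. Since $\alpha F_{k-1}\subseteq Q^{k-1}_{k-1}$, we obtain from \eqref{eq:closed}
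$$\partial X_k=\rho\alpha\partial=\alpha\partial,\qquad X_k\partial^\top=\rho\,\partial^\top\alpha=\partial^\top\alpha.$$
Corollary~\ref{cor:BDM} now gives the required element.
\end{proof}

\begin{prop}\label{prop:unit}
There are permutations $\sigma_i$ and $t$-tame elements $\alpha_i$ with $\sum_i\sigma_i\alpha_i=1$.
\end{prop}

\begin{proof}
The $t$-tame elements form a right ideal, so the sums in question form a two-sided ideal $\mathfrak b$. It contains $\fa_t$. Since $1$ is $0$-tame, $1\in\mathfrak b+\fa_0$ by Lemma~\ref{lem:tame}. We claim that
$$\fa_{k-1}^2\subseteq\mathfrak b+\fa_k\qquad(1\le k\le t).$$
It will follow that $1$ is nilpotent modulo $\mathfrak b$, and hence lies in $\mathfrak b$.

For null $z,z'\in F_k$, put $[z,z']=\sum_\tau(\tau z)(\tau z')^\top$, where $\tau$ runs over permutations of the positions. By Corollary~\ref{cor:BDM}, with zero maps on the lower levels, some element of $\fa_{k-1}$ acts on $F_k$ as $[z,z']$. If $z$ uses only points of $[2t]$, this element is $k$-tame, so it lies in $\mathfrak b+\fa_k$. By Lemma~\ref{lem:short} with $m=n$, every null $z$ is a sum of permuted copies of such functions. Since $[\sigma z,z']=\sigma[z,z']$, the element lies in $\mathfrak b+\fa_k$ for all null $z,z'$.

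Finally, let $\beta,\gamma\in\fa_{k-1}$. For each tuple $\vx$, the functions $\beta\ve_\vx$ and $\gamma^*\ve_\vx$ are null. On $F_k$ we have
$$\beta\gamma=\sum_{\vx\text{ increasing}}[\beta\ve_\vx,\gamma^*\ve_\vx],$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
By Lemma~\ref{lem:moments}, each $\alpha_iN_t$ is orthogonal to $\ker\Pi$, so $\alpha_i^*$ kills $\ker\Pi$. The element $\sum_i\alpha_i^*$ has coefficient sum $1$, and (a) follows from Lemma~\ref{lem:test}.

The condition in (b) is clearly necessary. If it holds, choose $A_i\in M$ with $\Pi A_i=\Pi\sigma_i^{-1}B$. Then
$$B=\sum_i\alpha_i^*\sigma_i^{-1}B=\sum_i\alpha_i^*A_i\in M.\qedhere$$
\end{proof}

\begin{cor}\label{cor:length}
For every prime $p$, the module $N_t/pN_t$ has composition length at most $(3t)^t$.
\end{cor}

\begin{proof}
By (b), $\Pi$ takes a strict chain of submodules between $pN_t$ and $N_t$ to a strict chain of subgroups between $p\Pi(N_t)$ and $\Pi(N_t)$.
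\end{proof}

\subsection{The least dimension}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Let $\eta_p$ be the idempotent in (R2) for the trivial module. Then $\eps(\eta_p)=1$, and $\delta_\lam$ is the largest rank of any $\eta_p$ on $V_\lam$.

For the upper bound, apply Lemma~\ref{lem:approx} with $r_\lam=\delta_\lam$. Let $\mathfrak c\subseteq\Z\Sym_n$ be the common annihilator of the $K_\lam$. Their annihilator over $\Z_p$ is $\mathfrak c\otimes\Z_p$. It contains an element of coefficient sum $1$, namely a conjugate of $\eta_p$ if $p\le n$, and $\frac1{n!}\sum\sigma$ if $p>n$. Hence $\eps(\mathfrak c)=\Z$. By Lemma~\ref{lem:test}, the projection of $N$ to $\bigoplus_{\lam\ne(n)}(V_\lam/K_\lam)^{a_\lam}$, with denominators cleared, is a balancing test of the stated dimension.

For the lower bound, take a test of dimension $d$ and define $K$ as in Lemma~\ref{lem:test}. It has codimension at most $d-1$ in $\bigoplus_{\lam\ne(n)}V_\lam^{a_\lam}$. So it suffices to show that the projection $K'$ of $K$ to any one summand $V_\lam$ has codimension at least $\delta_\lam$. By Lemma~\ref{lem:test}, each vector of $K'$ is killed by an element of coefficient sum $1$.

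Suppose the codimension of $K'$ is less than the rank of some $\eta_p$ on $V_\lam$. Then there is a nonzero $v\in K'\otimes\Q_p$ with $\eta_pv=v$. The module $Y=\Z_p\Sym_nv$ is a nonzero quotient of the projective cover of $\F_p$, so there is an invariant functional $\varphi:Y\to\F_p$ with $\varphi(v)\ne0$. By irreducibility, $Y$ is open in $V_\lam\otimes\Q_p$. We may therefore choose $v'\in K'\cap(v+pY)$. Then $\varphi(\gamma v')=\varphi(v)\ne0$ whenever $\eps(\gamma)=1$, a contradiction.
\end{proof}

Suppose $t<2^s<n$ and $n\equiv-2\pmod{2^s}$. By \cite[Theorem 24.15]{James}, each $V_{(n-j,j)}$ with $j\le t$ then has a trivial composition factor modulo $2$. These are the constituents of $L_t$, so the dimension $t+1$ in Theorem~\ref{thm:hyper}(a) cannot be lowered.

For matrices, the nontrivial constituents are $V_{(n-1,1)}^3$, $V_{(n-2,2)}$ and $V_{(n-2,1,1)}$. On permutations of odd order, the character of the last exceeds that of $V_{(n-2,2)}$ by $1$. So for $n\equiv2\pmod4$, $n\ge6$, a test needs dimension at least $1+3+1+2=7$. This matches the number of coordinates in \cite{dVD}.

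\subsection{Smith groups}

\begin{lemma}\label{lem:smith}
Let $\Psi_j:N_t\to\Z^{d_j}$ be finitely many linear surjections, and let $c_j\ge0$ be integers. Suppose that for every prime $p$ there are idempotents $\eta_j\in\Z_p\Sym_n$ such that $\eta_j$ and $\Psi_j$ have the same kernel on $N_t\otimes\Z_p$, and
$$\sum_jc_j\,\mathrm{rank}(\eta_j|V_\lam)=\dim V_\lam\qquad\text{whenever }\lam_1\ge n-t.$$
Then $N_t/M\cong\bigoplus_j(\Z^{d_j}/\Psi_jM)^{c_j}$ as abelian groups, for every submodule $M$.
\end{lemma}

\begin{proof}
Fix $p$ and put $G=(N_t/M)\otimes\Z_p$. By (R2), any idempotent $\eta$, including $1$, satisfies $\eta G\cong\bigoplus_E(\eta_EG)^{\dim\eta E}$, where only composition factors $E$ of $N_t/pN_t$ contribute. For these $E$, the hypothesis and (R3) give $\sum_jc_j\dim\eta_jE=\dim E$. Hence $G\cong\bigoplus_j(\eta_jG)^{c_j}$. The surjection $N_t\otimes\Z_p\to\eta_jG$ induced by $\eta_j$ has kernel $M\otimes\Z_p+\ker\eta_j$. So $\eta_jG\cong(\Z^{d_j}/\Psi_jM)\otimes\Z_p$, and the claim holds at every prime.
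\end{proof}

\begin{thm}\label{thm:smith}
For each $t$ there are integers $c,d_0,\dots,d_t$ with the following property. For every $n\ge c+t$ there are linear maps $\Psi_j:N_t\to\Z^{d_j}$ such that every submodule $M\subseteq N_t$ satisfies
$$N_t/M\cong\bigoplus_{j=0}^t\big(\Z^{d_j}/\Psi_jM\big)^{\binom{n-c}j}.$$
\end{thm}

\begin{proof}
Let $n\ge3t+3$ and $\lam_1\ge n-t$. Consider permutations with $x$ fixed points whose other cycles are all longer than $t$. On these, the character of $V_\lam$ is an integer-valued polynomial $f_\lam(x)$ of degree at most $t$, depending only on $(\lam_2,\lam_3,\dots)$; see \cite[I.7, Example 14]{Mac}.

Fix a prime $p$. By (R3), the Brauer character of a composition factor $E$ of $N_t/pN_t$ is an integer combination of these characters. Let $f_E$ be the same combination of the $f_\lam$, so that $f_E(n)=\dim E$. We claim that
\begin{equation}\label{eq:poly}
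f_\lam=\sum_E[V_\lam:E]\,f_E.
\end{equation}
It is enough to find, for each $x=0,\dots,t$, a permutation of the above kind with order prime to $p$. If $p\nmid n-x$, use one long cycle. Otherwise use two, one of them of length $t+1$ or $t+2$ and prime to $p$.

By Corollary~\ref{cor:length}, the unitriangular matrix in (R3) has size and entries bounded in terms of $t$. So only finitely many polynomials $f_E$ arise as $n$ and $p$ vary. Let $\Delta$ be the forward difference operator. Choose $c\ge3t+3$ larger than every real root of every nonzero $\Delta^jf_E$.

Now let $n\ge c+t$. Since $f_E(n)>0$, the leading coefficient of $f_E$ is positive, and all $\Delta^jf_E(c)$ are nonnegative. Newton's formula
\begin{equation}\label{eq:newton}
f(n)=\sum_{j=0}^t\binom{n-c}j\Delta^jf(c)
\end{equation}
shows that they are at most $\dim E$. So there is an idempotent $\eta_j\in\Z_p\Sym_n$ with $\dim\eta_jE=\Delta^jf_E(c)$ for all these $E$. By \eqref{eq:poly}, its rank on $V_\lam$ is $\Delta^jf_\lam(c)$, which is independent of $p$.

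For each $j$, apply Lemma~\ref{lem:approx} with these ranks, taking $r_\lam=\dim V_\lam$ when $\lam_1<n-t$. After conjugation, $\eta_j$ has kernel exactly $K_\lam\otimes\Q_p$ on each constituent, for every $p\le n$. For $p>n$, (R1) supplies an idempotent with these kernels. Let $\Psi_j$ be a surjection onto a free abelian group with rational kernel $\bigoplus K_\lam^{a_\lam}$. Since $\sum a_\lam f_\lam(x)=x^t$, its rank $d_j$ is the value of $\Delta^jx^t$ at $c$. Lemma~\ref{lem:smith} applies, by \eqref{eq:newton} for $f=f_\lam$.
\end{proof}

\subsection{A noteworthy case: matrices}

For $t=2$, suitable maps can be written down. Let $d_i^+$ and $d_i^-$ be the off-diagonal row and column sums of $A$, and put $A^\circ_{ij}=A_{ij}-A_{i1}-A_{1j}$. Define
\begin{align*}
\Psi_0(A)&=\Big(\mathrm{tr}\,A,\ A_{11},\ d_1^+,\ d_1^-,\ A^\circ_{23},\ A^\circ_{32},\ \sum_{1<i<j}A^\circ_{ij},\ \sum_{1<i<j}A^\circ_{ji}\Big),\\
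\Psi_1(A)&=(A_{11}-A_{22},\ d_1^+-d_2^+,\ d_1^--d_2^-,\ A_{13}-A_{23},\ A_{31}-A_{32}),\\
\Psi_2(A)&=(A_{13}-A_{23}-A_{14}+A_{24},\ A_{31}-A_{32}-A_{41}+A_{42}).
\end{align*}
Here $\Psi_2M_A$ is the primitivity lattice of \cite{dVD}.

\begin{thm}\label{thm:matrices}
For $n\ge5$ and $A\in\Z^{n\times n}$,
$$\Z^{n\times n}/M_A\cong(\Z^8/\Psi_0M_A)\oplus(\Z^5/\Psi_1M_A)^{n-2}\oplus(\Z^2/\Psi_2M_A)^{\binom n2-2n+1}.$$
\end{thm}

\begin{proof}
Let $W_j$ be spanned by the coefficient matrices of the coordinates of $\Psi_j$, so that $\ker\Psi_j=W_j^\perp$. Each $W_j$ is closed under transposition and under taking the diagonal part. It is also closed under right multiplication by $J$. Indeed, the row-sum vectors lie in $\langle\mathbf1,\ve_1\rangle$, $\langle\ve_1-\ve_2\rangle$ and $0$ for $j=0,1,2$, while $J,\ve_1\mathbf1^\top\in W_0$ and $(\ve_1-\ve_2)\mathbf1^\top\in W_1$. These three operations are self-adjoint, so they preserve $W_j^\perp$ too.

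Choose permutations with
$$\pi_0:(1,2,3)\mapsto(4,5,3),\quad\pi_1:(1,2,3)\mapsto(1,4,5),\quad\pi_2:(1,2,3,4)\mapsto(1,4,3,5).$$
We claim that the pairing of $W_j$ with $\pi_jW_j$ is unimodular. The diagonal generators contribute $\left[\begin{smallmatrix}n&1\\1&0\end{smallmatrix}\right]$ for $j=0$ and $[1]$ for $j=1$. The other generators come in consecutive pairs $X_a,X_a^\top$. Their determinant is the product of the determinants of the two matrices $[\langle X_a,\pi_j(X_b\pm X_b^\top)\rangle]_{a,b}$. Up to the signs of the entries, both of these are
$$\begin{bmatrix}1&0&0\\0&0&1\\0&1&*\end{bmatrix},\qquad\begin{bmatrix}*&1\\1&0\end{bmatrix},\qquad[1]$$
for $j=0,1,2$, respectively. (With the minus sign and $j=0$, the two off-diagonal units count ascents minus descents of a linear order around a triangle.) This proves the claim.

Thus $\Psi_j$ is onto and $N_2=\pi_jW_j\oplus\ker\Psi_j$. By Theorem~\ref{thm:BDM}, the projection onto the first summand comes from $\Z\Sym_n$, and by (R2) from an idempotent of each $\Z_p\Sym_n$. Consider its ranks on four submodules: the multiples of $J$, the diagonal matrices, the symmetric matrices with zero diagonal, and the skew-symmetric matrices. For $j=0,1,2$ these are
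$$(1,2,3,3),\qquad(0,1,2,2),\qquad(0,0,1,1).$$
With weights $1$, $n-2$ and $\binom n2-2n+1$, they sum to the full dimensions $(1,n,\binom n2,\binom n2)$. The characters of these submodules span those of the four constituents of $N_2$, so Lemma~\ref{lem:smith} applies.
\end{proof}

The projection for $j=0$ has coefficient sum $1$. On matrices with average zero, the first and last coordinates of $\Psi_0$ are redundant. By Lemma~\ref{lem:test}, the other six form a balancing test of dimension $7$, in which a linear form replaces the parity count of bad triples in \cite{dVD}.

\section{Conclusion}\label{sec:end}

For tensors of any fixed order, the balancing index, membership in $M_A$ and the Smith group are all governed by lattices whose dimensions do not grow with $n$. Table~\ref{table} lists the numbers of coordinates.

\begin{table}[htbp]
\begin{tabular}{lccl}
\hline
setting & balancing index & Smith group & reference\\
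\hline
multigraphs & $3$ & & \cite{dVD}\\
matrices & $7$ & & \cite{dVD}\\
matrices & $7$ & $8,5,2$ & Theorem~\ref{thm:matrices}\\
$t$-uniform hypergraphs & $t+1$ & $t+1,\dots,1$ & Theorem~\ref{thm:hyper}\\
tensors of order $t$ & $(3t)^t+1$ & $d_0,\dots,d_t$ & Theorems~\ref{thm:tensors}, \ref{thm:smith}\\
\hline
\end{tabular}
\medskip
\caption{Dimensions of local lattices}
\label{table}
\end{table}

Two of our results are not explicit. The maps in Theorem~\ref{thm:smith} come from $p$-adic approximation, and we have no closed form for them when $t\ge3$. The optimal test in Theorem~\ref{thm:least} arises in the same way, and its dimension involves decomposition numbers that are not known in general. It would be interesting to find how fast this dimension grows with $t$ for $N_t$.

\end{document}
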